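\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\C{{\mathbb C}}
\newcommand\N{{\mathbb N}}
\newcommand\Z{{\mathbb Z}}
\newcommand\W{{\mathcal W}}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\clos}{clos}
\DeclareMathOperator{\dist}{dist}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{\bf Localisation of pseudospectra on discrete groups via product vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
\footnotesize {\sc Abstract.}
Chandler-Wilde, Lindner and Seifert enclose the pseudospectra of a Wiener class operator on $\ell^2(G,Y)$, for a countable Abelian group $G$ and a Hilbert space $Y$, by pseudospectra of its local patches. We give a simpler proof of their error bounds and convergence results. After a relabelling of coordinates, the direct sum of all patches is a sum of tensor products, and the localisation estimate is the triangle inequality for one product vector. This covers the $\tau_1$ and $\tau$ methods at once. Convergence comes from a telescoping sum and needs no assumption on growth or connectedness.
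\end{quote}

\section{Introduction and overview}
The pseudospectra of an infinite matrix with summable diagonals can be recovered, up to an explicit error, by looking at the matrix through all translates of one finite window. For matrices indexed by a countable Abelian group $G$, this is the main result of Chandler-Wilde, Lindner and Seifert \cite{CLS}. The purpose of this paper is to derive it from a single operator identity.

\medskip\noindent
{\bf Local patches and the localisation theorem.\ }
Let $A$ act on $\ell^2(G,Y)$ and let $W\subset G$ be finite. The patch $A_k$ consists of the columns of $A$ with index in $k+W$. The $\tau_1$ method keeps all rows of these columns, and the $\tau$ method keeps the rows in $k+W$. The theorem has three parts.

First, let $\tilde x_k$ be the vector $x\ne0$ multiplied by the $k$th translate of a weight $w$ supported in $W$. Then, for some $k\in G$,
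\begin{equation}\label{eq:loc}
\tilde x_k\ne0\qquad\text{and}\qquad
\frac{\|A_k\tilde x_k\|}{\|\tilde x_k\|}\ \le\ \frac{\|Ax\|}{\|x\|}+\eps(w,A),
\end{equation}
with an explicit {\sl truncation penalty} $\eps(w,A)$. Second, a good choice of $w$ bounds the penalty by a number $\delta$ that is computed from the lowest eigenvalue of a Dirichlet Laplacian on $W$. This yields
\[
\gamma^W_\eps(A)\subset\spec_\eps A\subset\gamma^W_{\eps+\delta}(A)\quad(\tau_1),
\qquad
\spec_\eps A\subset\bigcup_{k\in G}\spec_{\eps+\delta}A_k\quad(\tau),
\]
where $\gamma^W_\eps(A)$ collects the $\eps$-pseudospectra of the patches of $A$ and of its adjoint. There are similar inclusions for closed pseudospectra. Third, the bounds converge as $W$ exhausts $G$, provided, for the $\tau$ method, that there is no spectral pollution.

\medskip\noindent
{\bf What becomes simpler.\ }
In \cite{CLS}, inequality \eqref{eq:loc} is proved for each method in turn. The commutator of each diagonal with each translated weight is estimated entry by entry, and the results are summed by Minkowski's inequality and by rearranging double sums. We observe instead that
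\begin{equation}\label{eq:id}
\bigoplus_{k\in G}A_k\ =\ \sum_{j\in G}D_j\otimes S_j,
\end{equation}
where $A=\sum_jD_j$ is the splitting into diagonals and $S_j$ is the truncated shift by $j$. The test vectors are those of \cite{CLS}, but together they now form the product vector $x\otimes w$. All norms therefore factor, and no sum over positions is left to evaluate.

The convergence proofs in \cite{CLS} use Laplacians on infinite graphs, a theorem on the bottom of their spectrum under subexponential growth, strong resolvent convergence and spectral semicontinuity. We replace all of this by one explicit sequence of weights. As a result, the hypotheses of subexponential growth and connectedness can be dropped.

For the $\tau$ method, two statements of \cite{CLS} are false as printed: the eigenvalue bound on the penalty, and a degenerate case of the closed inclusion. We prove them in corrected form. Section~\ref{sec:compare} gives the counterexamples and says exactly what is and is not claimed.

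\medskip\noindent
{\bf Related work.\ }
Both methods, and the use of optimised weights, come from the case $G=\Z$ studied by Chandler-Wilde, Chonchaiya and Lindner \cite{CCL}. For other geometries see \cite{SW,HMT,Wittig}, for unbounded operators \cite{BLW}, and for periodised patches \cite{LS}. The recent papers \cite{Wittig,BLW,LS}, like \cite{CLS}, average commutator estimates.

Our tools are borrowed from the theory of amenable groups. The relabelling behind \eqref{eq:id} is the one in Fell's absorption principle, and combining that principle with almost invariant vectors is standard for group $C^*$-algebras and crossed products \cite[Chapters 2 and 4]{BO}. Sako \cite{Sako} treats all local compressions as one operator in order to localise operator norms. The weights in Lemma~\ref{lem:zero} come from the classical Markov--Kakutani averaging argument. Our contribution is to show that these devices give the quantitative theorem of \cite{CLS} almost without computation.

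\medskip\noindent
{\bf Structure of the paper.\ }
Section~\ref{sec:tools} fixes notation and Section~\ref{sec:main} contains the proof. The examples in Section~\ref{sec:ex} and the extensions in Section~\ref{sec:ext} are not needed for it.

\section{Notations and tools}\label{sec:tools}
Let $(G,+)$ be a countable Abelian group, $Y\ne\{0\}$ a complex Hilbert space and $E:=\ell^2(G,Y)$. Functions on subsets of $G$ are extended by zero, and $(V_jx)_i:=x_{i-j}$ is the shift by $j\in G$.

\medskip\noindent
{\bf Wiener classes.\ }
For $0\le p\le1$, the class $\W_p(E)$ consists of the operators
\[
A=\sum_{j\in G}D_j,\qquad (D_jx)_i=b^{(j)}_ix_{i-j},\qquad b^{(j)}\in\ell^\infty(G,L(Y)),
\]
for which the numbers $\beta_j:=\|b^{(j)}\|_\infty=\|D_j\|$ satisfy $\sum_j\beta_j^p<\infty$. Here $0^0:=0$, so that $\W_0(E)$ is the class of band operators. All these classes lie in the Wiener algebra $\W_1(E)$. Passing from $A$ to $A-\lambda$ changes only $\beta_0$. Passing to the Hilbert space adjoint $A^H$ replaces $\beta_j$ by $\beta_{-j}$.

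\medskip\noindent
{\bf Lower norms and pseudospectra.\ }
The lower norm of an operator $T$ is $\nu(T):=\inf_{\|x\|=1}\|Tx\|$. For a bounded operator $T$ on a Hilbert space,
\[
\mu(T)\ :=\ \min\{\nu(T),\nu(T^H)\}
\]
equals $\|T^{-1}\|^{-1}$ if $T$ is invertible and $0$ otherwise. The open and closed pseudospectra are
\[
\spec_\eps T:=\{\lambda\in\C:\mu(T-\lambda)<\eps\},\qquad
\Spec_\eps T:=\{\lambda\in\C:\mu(T-\lambda)\le\eps\},
\]
for $\eps>0$ and $\eps\ge0$, respectively. The latter is compact, and $\Spec_0T=\Spec T$.

Where we write $(A-\lambda)^H$, the paper \cite{CLS} has $A^*-\lambda$ with the Banach space adjoint $A^*$. The Riesz map intertwines the two and preserves norms and supports, so no lower norm below depends on this choice.

Convergence of bounded sets refers to the Hausdorff distance, which does not distinguish a set from its closure. Like \cite{CLS}, we use the following well-known fact \cite{Glob,Shar}. We include a proof for completeness.

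\begin{lemma}\label{lem:cont}
Let $T$ be a bounded operator on a Hilbert space. Then $\Spec_\eps T=\clos\spec_\eps T$ for $\eps>0$, and $\eps\mapsto\Spec_\eps T$ is continuous on $[0,\infty)$.
\end{lemma}
\begin{proof}
Let $\mu(T-\lambda)=\eps>r>0$ and $R:=(T-\lambda)^{-1}$. By the Neumann series and Parseval's identity, the mean of $\|(T-z)^{-1}x\|^2$ over the circle $|z-\lambda|=r$ is
\[
\sum_{n\ge0}r^{2n}\|R^{n+1}x\|^2\ \ge\ \big(1+r^2\|T-\lambda\|^{-2}\big)\|Rx\|^2 .
\]
As $\|R\|=1/\eps$, every such circle meets $\spec_\eps T$. This proves the first claim. The second follows by compactness, since the sets $\Spec_tT$ decrease to $\Spec_\eps T$ as $t\downarrow\eps\ge0$, and increase to its dense subset $\spec_\eps T$ as $t\uparrow\eps>0$.
\end{proof}

\section{Main results and proofs}\label{sec:main}
Throughout, $A\in\W_1(E)$ and the window $W\subset G$ is finite and nonempty. Put
\[
U:=G\quad\text{for the $\tau_1$ method},\qquad U:=W\quad\text{for the $\tau$ method}.
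\]
Statements apply to both methods unless one is named, in words or by a superscript. The {\sl operator patches} and the {\sl truncated shifts} are
\begin{align*}
A_k&:\ell^2(k+W,Y)\to\ell^2(k+U,Y),& A_ky&:=(Ay)|_{k+U},\\
S_j&:\ell^2(W)\to\ell^2(U),& S_jw&:=(V_jw)|_U .
\end{align*}
A {\sl weight} is a vector $w\in\ell^2(W)$, normalised without loss of generality by $\|w\|=1$. It determines the {\sl vector patches} of $x\in E$ and the {\sl truncation penalty},
\[
(\tilde x_k)_i:=w_{i-k}\,x_i,\qquad\qquad
\eps(w,A):=\sum_{j\ne0}\beta_j\,\|S_jw-w\| .
\]

\subsection{Localisation with weight-dependent truncation penalty}
An entry of a patch is usually labelled by the position $k$ of the window and by its site $i$. We label it by $i$ and by its place $m=i-k$ inside the window. That is, we identify a family $(y_k)\in\bigoplus_k\ell^2(k+W,Y)$ with the function
\[
F\in\ell^2(G\times W,Y)=E\otimes\ell^2(W),\qquad F(i,m):=(y_{i-m})_i ,
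\]
and likewise with $U$ in place of $W$. This identification is unitary, and it turns the family $(\tilde x_k)$ into $x\otimes w$.

\begin{lemma}[\bf All patches as one operator]\label{lem:id}
In these coordinates, $\widehat A:=\bigoplus_kA_k$ equals $\sum_jD_j\otimes S_j$.
\end{lemma}
\begin{proof}
Let $(i,m)\in G\times U$ and $k=i-m$. Since also $k=(i-j)-(m-j)$,
\[
(A_ky_k)_i=\sum_jb^{(j)}_i(y_k)_{i-j}=\sum_jb^{(j)}_iF(i-j,m-j)=\sum_j\big((D_j\otimes S_j)F\big)(i,m).\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:loc}
For every weight $w$ and every $x\in E\setminus\{0\}$, some $k\in G$ satisfies \eqref{eq:loc}.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:id},
\begin{equation}\label{eq:key}
\widehat A(x\otimes w)\ =\ Ax\otimes w\ +\ \sum_{j\ne0}D_jx\otimes(S_jw-w).
\end{equation}
Hence $\|\widehat A(x\otimes w)\|\le\|Ax\|+\eps(w,A)\|x\|=c\,\|x\otimes w\|$, where $c$ is the right-hand side of \eqref{eq:loc}. This would be impossible if $\|A_k\tilde x_k\|>c\,\|\tilde x_k\|$ held for every nonzero component $\tilde x_k$ of $x\otimes w\ne0$.
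\end{proof}

\subsection{Minimising the truncation penalty}
Pseudospectra involve both $A$ and $A^H$, so the number to be bounded is
\[
\delta(W,A)\ :=\ \max\big\{\inf_w\eps(w,A),\ \inf_w\eps(w,A^H)\big\},
\]
with $w$ running through all weights. For $A\in\W_p(E)$ put $\alpha_j:=\frac12(\beta_j+\beta_{-j})$ and
\[
q(w):=\sum_{j\ne0}\alpha_j^p\,\|S_jw-w\|^2,\qquad
\eps_p(W,A):=\Big(\sum_{j\ne0}\alpha_j^{2-p}\Big)^{1/2}\big(\min_wq(w)\big)^{1/2}.
\]
Both series converge, because $\sum_j\alpha_j^p<\infty$ and $2-p\ge p$. For the $\tau_1$ method, $q(w)=\sum_{k\ne\ell}\alpha_{k-\ell}^p|w_k-w_\ell|^2$, summed over $k,\ell\in G$. This is the form that defines the Dirichlet Laplacian $L_W^{(D)}$ on $W$ for the edge weights $2\alpha_{k-\ell}^p$. So $\min q=\min\Spec L_W^{(D)}$, and $\eps_p^{(\tau_1)}(W,A)$ is exactly the constant of \cite[\S5.1.2]{CLS}.

\begin{proposition}\label{prop:min}
Let $0\le p\le1$ and $A\in\W_p(E)$.

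{\bf a)} For every window, $\delta^{(\tau)}(W,A)\le\delta^{(\tau_1)}(W,A)\le\eps_p^{(\tau_1)}(W,A)$.

{\bf b)} If $W=g-W$ for some $g\in G$, or if $\beta_j=\beta_{-j}$ for all $j$, then also $\delta^{(\tau)}(W,A)\le\eps_p^{(\tau)}(W,A)$.
\end{proposition}
\begin{proof}
For a weight that minimises $q$, the Cauchy--Schwarz inequality gives
\[
\tfrac12\big(\eps(w,A)+\eps(w,A^H)\big)=\sum_{j\ne0}\alpha_j\|S_jw-w\|\ \le\ \eps_p(W,A).
\]
So $\delta(W,A)\le\eps_p(W,A)$ whenever the two infima in $\delta(W,A)$ agree.

a) They agree for $\tau_1$, because $\|V_{-j}w-w\|=\|V_jw-w\|$. Passing from $\tau_1$ to $\tau$ restricts $V_jw-w$ to $W$, which increases none of the penalties.

b) They clearly agree if $\beta_j=\beta_{-j}$ for all $j$. If $W=g-W$, the reflected weight $\check w_m:=w_{g-m}$ satisfies $\|S_j\check w-\check w\|=\|S_{-j}w-w\|$, so $\eps(\check w,A)=\eps(w,A^H)$.
\end{proof}

\subsection{Bounds on the lower norm and the pseudospectrum}
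\begin{corollary}[\bf Bounds on the lower norm]\label{cor:nu}
For every weight $w$,
\[
\inf_k\nu(A_k)\le\nu(A)+\eps(w,A),\qquad\text{and hence}\qquad
\inf_k\nu(A_k)\le\nu(A)+\delta(W,A).
\]
For the $\tau_1$ method, moreover, $\nu(A)\le\inf_k\nu(A_k)$.
\end{corollary}
\begin{proof}
Take the infimum over $x$ in Proposition~\ref{prop:loc}. The last claim holds because a $\tau_1$ patch is the restriction of $A$ to a subspace.
\end{proof}

The inclusion sets are $\gamma_\eps^W(A):=\{f_W<\eps\}$ and $\Gamma_\eps^W(A):=\{f_W\le\eps\}$, where
\[
f_W(\lambda)\ :=\ \inf_{k\in G}\min\big\{\nu\big((A-\lambda)_k\big),\ \nu\big(((A-\lambda)^H)_k\big)\big\},\qquad\lambda\in\C.
\]
Thus $\gamma_\eps^W(A)$ is the union, over $k$, of the sets on which one of these two lower norms is below $\eps$. For $\tau_1$ these are the pseudospectra of the rectangular patches.

\begin{corollary}[\bf Inclusions for the pseudospectrum]\label{cor:incl}
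Let $\delta\ge\delta(W,A)$, for instance any of the bounds in Proposition~\ref{prop:min}. Let $\eps>0$ for open and $\eps\ge0$ for closed pseudospectra.

{\bf a)} For both methods, $\spec_\eps A\subset\gamma^W_{\eps+\delta}(A)$ and $\Spec_\eps A\subset\Gamma^W_{\eps+\delta}(A)$.

{\bf b)} For the $\tau_1$ method, $\gamma^W_\eps(A)\subset\spec_\eps A$ and $\Gamma^W_\eps(A)\subset\Spec_\eps A$.

{\bf c)} For the $\tau$ method and $t>0$,
\[
\gamma^W_t(A)=\bigcup_{k\in G}\spec_tA_k,\qquad
\Gamma^W_t(A)=\clos\bigcup_{k\in G}\Spec_tA_k .
\]
The second formula also holds for $t=0$ if $\dim Y<\infty$.
\end{corollary}
\begin{proof}
The penalties do not involve $\beta_0$. So Corollary~\ref{cor:nu}, applied to $A-\lambda$ and $(A-\lambda)^H$, gives $f_W(\lambda)\le\mu(A-\lambda)+\delta$, and for $\tau_1$ also $\mu(A-\lambda)\le f_W(\lambda)$. This proves a) and b).

For $\tau$, taking patches commutes with taking adjoints. Therefore
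\[
f_W(\lambda)=\inf_k\mu(A_k-\lambda)=\mu(\widehat A-\lambda).
\]
This gives the first formula in c), and Lemma~\ref{lem:cont} for $\widehat A$ gives the second. For $t=0$, the inclusion $\supset$ holds since $\Gamma_0^W(A)=\Spec\widehat A$ is closed. If the $A_k$ are $N\times N$ matrices, the inclusion $\subset$ follows from
\[
\dist(\lambda,\Spec A_k)^N\le|\det(A_k-\lambda)|\le\mu(A_k-\lambda)\,\|A-\lambda\|^{N-1}.\qedhere
\]
\end{proof}

\subsection{Convergence of the inclusion sets}
Let $W_1\subset W_2\subset\dots$ be finite windows with union $G$, and let $A_{k,n}$ be the patches for the window $W_n$.

\begin{lemma}[\bf The penalties tend to zero]\label{lem:zero}
If $0\le p\le1$ and $A\in\W_p(E)$, then $\eps_p(W_n,A)\to0$ and $\delta(W_n,A)\to0$.
\end{lemma}
\begin{proof}
All these numbers are at most $\eps_p^{(\tau_1)}(W_n,A)$, and every finite set lies in $W_n$ for large $n$. So it suffices to find finitely supported unit vectors $w^{(N)}\in\ell^2(G)$ with
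\begin{equation}\label{eq:goal}
\sum_{j\ne0}\alpha_j^p\,\|V_jw^{(N)}-w^{(N)}\|^2\ \to\ 0\qquad(N\to\infty).
\end{equation}
Write $G=\{g_1,g_2,\dots\}$, with repetitions if $G$ is finite, and put
\[
u^{(N)}:=\prod_{r=1}^N\frac{I+V_{g_r}+\dots+V_{g_r}^{N-1}}N\ \chi_{\{0\}},\qquad w^{(N)}:=\sqrt{u^{(N)}} .
\]
Then $u^{(N)}$ is a finitely supported probability vector. The factors are commuting contractions on $\ell^1(G)$, and $V_{g_r}-I$ times the $r$th factor telescopes to $(V_{g_r}^N-I)/N$. Using $|\sqrt s-\sqrt t|^2\le|s-t|$, we get
\[
\|V_jw^{(N)}-w^{(N)}\|^2\le\|V_ju^{(N)}-u^{(N)}\|_1\le\frac2N,\qquad j\in\{g_1,\dots,g_N\}.
\]
The $j$th term in \eqref{eq:goal} thus tends to zero and is at most $4\alpha_j^p$. Dominated convergence gives \eqref{eq:goal}.
\end{proof}

Following \cite{CLS}, the $\tau$ patches are {\sl free of spectral pollution} if, for every $t>0$, all accumulation points of sequences $\lambda_n\in\bigcup_k\Spec_tA_{k,n}$ lie in $\Spec_tA$.

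\begin{corollary}[\bf Convergence to the pseudospectrum]\label{cor:conv}
Let $0\le\delta_n\to0$, for instance $\delta_n=0$ or, if $A\in\W_p(E)$, $\delta_n=\eps_p(W_n,A)$. For the $\tau$ method, assume that the patches are free of spectral pollution. Then
\[
\gamma^{W_n}_{\eps+\delta_n}(A)\to\Spec_\eps A\qquad\text{and}\qquad
\Gamma^{W_n}_{\eps+\delta_n}(A)\to\Spec_\eps A,\qquad\eps>0.
\]
If $\delta_n\ge\delta(W_n,A)$ for all $n$, then the second limit also holds for $\eps=0$.
\end{corollary}
\begin{proof}
Let $\Sigma_n$ be the sets in question. By Corollary~\ref{cor:incl}~a), for large $n$ they contain $\spec_{\eps-\delta(W_n,A)}A$ if $\eps>0$, and $\Spec A$ if $\eps=0$. These subsets tend to $\Spec_\eps A$, by Lemmas~\ref{lem:zero} and \ref{lem:cont}.

It remains to show that $\dist(\lambda_n,\Spec_\eps A)\to0$ for every choice of $\lambda_n\in\Sigma_n$. Let $t>\eps$, so that $\lambda_n\in\gamma_t^{W_n}(A)$ for large $n$. By Corollary~\ref{cor:incl}, such $\lambda_n$ lie in $\Spec_tA$ for $\tau_1$, and in $\bigcup_k\Spec_tA_{k,n}$ for $\tau$. In both cases $|\lambda_n|\le\|A\|+t$, and all accumulation points lie in $\Spec_tA$. As $t>\eps$ was arbitrary, they lie in $\Spec_\eps A$.
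\end{proof}

This completes the proof of the localisation theorem.

\section{Examples}\label{sec:ex}
\subsection{Tridiagonal operators}\label{sec:tri}
Let $G=\Z$, $W=\{1,\dots,n\}$ and $A=D_{-1}+D_0+D_1$. For the $\tau$ method, Lemma~\ref{lem:id} reads
\[
\widehat A=D_{-1}\otimes S_1^H+D_0\otimes I+D_1\otimes S_1,
\]
where $S_1$ is the nilpotent $n\times n$ Jordan block. The weight proportional to $\sin\frac{m\pi}{n+1}$ has $\|V_{\pm1}w-w\|^2=2-2\cos\frac\pi{n+1}$. For both methods this gives
\[
\delta(W,A)\ \le\ 2(\beta_{-1}+\beta_1)\sin\frac{\pi}{2(n+1)},
\]
which is the $\tau_1$ penalty of \cite{CCL}.

\subsection{Comparison with the $\tau$ statements of \cite{CLS}}\label{sec:compare}
{\bf The eigenvalue bound.\ }
The proposition in \cite[\S5.2.2]{CLS} has the exponent $p$ in its prefactor, where its proof has $2-p$. It also defines its Laplacian with the potential $c(k)=2\sum_{j\ne0,\ k-j\notin W}\alpha_{k-j}^p$. Taken literally, this gives the penalty $0$ for $A=V_1$ on $\ell^2(\Z)$ and $W=\{-1,0,1\}$, although $\Spec A$ is the unit circle and the patches are nilpotent. There are two natural corrections.

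If $\alpha_{k-j}$ is replaced by $\alpha_j$, the constant becomes $\eps_p^{(\tau_1)}(W,A)$. Proposition~\ref{prop:min}~a) proves this version for every window.

If one uses the operator that appears in the proof in \cite{CLS}, the constant becomes our $\eps_p^{(\tau)}(W,A)$. Proposition~\ref{prop:min}~b) proves this version under a symmetry assumption, which holds for all boxes in $\Z^d$. Some assumption is necessary. The argument in \cite{CLS} carries over the equality $\|S_jw-w\|=\|S_{-j}w-w\|$ from $\tau_1$ to $\tau$, where it can fail, and then so can the conclusion.

\begin{example}
Let $G=\Z^d$, $Y=\C$, $A=V_{e_1}+\dots+V_{e_d}$ and $W=\{0,e_1,\dots,e_d\}$. Replacing $w$ by $|w|$ increases no penalty, so let $u:=w_0\ge0$ and $v_r:=w_{e_r}\ge0$. For the $\tau$ method,
\[
\|S_{e_r}w-w\|^2=1+u^2-2uv_r,\qquad\|S_{-e_r}w-w\|^2=1+v_r^2-2uv_r .
\]
Choosing $u=2/\sqrt d$ and equal $v_r$ gives $\eps_p^{(\tau)}(W,A)^2\le\frac d2\,(2d-3+O(1/d))$, so
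\[
\eps_p^{(\tau)}(W,A)\le d-\tfrac34+O(1/d).
\]
On the other hand, $\sqrt{1-t}\ge1-\frac t2-\frac{t^2}2$ and $\sqrt{1+t}\ge1+\frac25t$ on $[0,1]$. Applying these with $t=2uv_r/(1+u^2)$ and $t=u^2$ gives $\|S_{e_r}w-w\|\ge1+\frac25u^2-uv_r-2u^2v_r^2$. Summing over $r$, we find, uniformly in $w$,
\[
\eps(w,A)\ \ge\ d+\big(\tfrac25d-2\big)u^2-u\sqrt d\ \ge\ d-\tfrac58-O(1/d).
\]
Hence $\inf_w\eps^{(\tau)}(w,A)>\eps_p^{(\tau)}(W,A)$ for large $d$.
\end{example}

Without symmetry, we therefore do not claim the bounds of Corollaries~\ref{cor:nu} and \ref{cor:incl} with the constant $\eps_p^{(\tau)}$, and we do not know whether they hold for another reason. The convergence for $\eps>0$ in Corollary~\ref{cor:conv} holds with either constant and for all windows.

\medskip\noindent
{\bf The degenerate case.\ }
Corollary~\ref{cor:incl} gives $\Spec_\eps A\subset\clos\bigcup_k\Spec_{\eps+\delta}A_k$ unless $\eps=\delta=0$ and $\dim Y=\infty$. In that case the inclusion can fail. Let $G=\Z$, $Y=\ell^2(\N)$ and $A=D_0$, where $b_i^{(0)}$ is a nilpotent Jordan block of size $|i|+1$, padded with zeros. Then $q=0$, so all penalties vanish, and the lowest eigenvalue is not positive as asserted in \cite{CLS}. Every patch is nilpotent, but $1\in\Spec A$ because $\nu(b_i^{(0)}-1)\le(|i|+1)^{-1/2}$.

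\section{Directions of extension}\label{sec:ext}
\subsection{Other spaces and groups}
Lemma~\ref{lem:id} is an identity between entries, and Proposition~\ref{prop:loc} only adds the rule $\|x\otimes w\|=\|x\|\,\|w\|$ for the function $(i,m)\mapsto w_mx_i$. So Proposition~\ref{prop:loc} and Corollary~\ref{cor:nu} (with the penalty $\eps(w,A)$) hold on $\ell^s(G,Y)$ for every Banach space $Y$ and $1\le s<\infty$, with weights measured in $\ell^s$. They also hold for non-Abelian $G$: use the shifts $(V_jx)_i=x_{ij^{-1}}$, the windows $kW$ and the label $m=k^{-1}i$.

\subsection{A second order estimate}
In the Hilbert space setting, the two terms in \eqref{eq:key} are nearly orthogonal. Indeed, a real weight satisfies $\langle S_jw-w,w\rangle=-\frac12\|V_jw-w\|^2$. Expanding the squared norm of \eqref{eq:key} and taking the infimum over unit vectors $x$ gives
\[
\inf_k\nu(A_k)^2\ \le\ \nu(A)^2+\nu(A)\sum_{j\ne0}\beta_j\|V_jw-w\|^2+\eps(w,A)^2 .
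\]
In the setting of Section~\ref{sec:tri}, the bound on $\inf_k\nu(A_k)-\nu(A)$ thus improves from $O(n^{-1})$ to $O(n^{-2})$ whenever $\nu(A)>0$.

\end{document}
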